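\documentclass[a4paper]{jpconf}

\usepackage{braket}
\usepackage{mathtools,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\DH}[1]{\Delta^{({\rm H})}_{#1}}
\newcommand{\DR}[1]{\Delta^{({\rm R})}_{#1}}
\let\DH\relax
\newcommand{\Had}[1]{\Delta^{({\rm H})}_{#1}}

\begin{document}

\title{Summing the probability-level expansion of the\\ Fermi problem for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the expansion of transition probabilities in nested commutators and anti-commutators can be controlled for all times in the Fermi two-atom problem. For two finite-level atoms of finite size, weakly coupled to a massless scalar field, we sum all self-interactions and order the remaining terms by the number of propagators exchanged between source and detector. Beyond a fixed separation, this series converges geometrically and uniformly in time, and every term that depends on the source vanishes outside the light cone. The convergence comes from causality: each contribution is tied to the measurement by a tree of retarded propagators. For two-level atoms, we prove that the signal is given by Fermi's retarded formula, with an error that is small compared with the inverse square of the separation, however long the time of flight. No rotating-wave approximation or infra-red regulator is used.
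\end{abstract}

\section{Introduction}

Causality is a statement about probabilities, and it is easiest to see when they are calculated directly. Dickinson, Forshaw and Millington~\cite{DFM16,DFM17} showed how to do this by expanding in nested commutators and anti-commutators, and the method has since been applied to scattering~\cite{DFJM}. Their main example is the Fermi problem~\cite{Fermi}, in which a source atom and a detector atom sit a distance $R$ apart and the detector alone is examined at a time $T$ (see Refs.~\cite{PT,GS} for its history). Every diagram that depends on the preparation of the source contains a retarded propagator from source to detector. The \emph{sensitivity} $\sigma$ of the detector to that preparation therefore vanishes until light can arrive.

Once light has arrived, a calculation at fixed order in the coupling $\lambda$ soon fails. The sensitivity is evaluated at order $\lambda^4$ in Refs.~\cite{DFM16,DFM17}, and for identical atoms this term grows like $(T-R)^2$. Higher orders contain powers of $\Gamma T$, where $\Gamma\sim\lambda^2$ is the decay rate. If the time of flight exceeds the lifetime, these powers are large even when the signal first appears.

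Other methods answer parts of this problem. Non-perturbative arguments establish the absence of a signal outside the light cone~\cite{BY,Sabin}, and special couplings can be solved exactly~\cite{Tjoa}. Damped, retarded formulae go back to Fermi and to Milonni and Knight~\cite{MK}, but they rest on discarding counter-rotating terms and extending integrals to negative frequencies, with no bound on the error. The weak-coupling limit of Davies~\cite{Davies} is rigorous, and the dynamics has been controlled for all times by De Roeck and Kupiainen~\cite{DK11,DK13} and, at positive temperature, by Merkli~\cite{Merkli}. Applied to two atoms, however, these results hold $R$ fixed as $\lambda\to0$. Their leading dynamics has no delay, and their errors are not shown to decrease with $R$, whereas the signal falls as $R^{-2}$.

In this paper, we obtain bounds that are uniform in both $T$ and $R$. We show that the probability-level expansion, ordered by the number of exchanged propagators, is dominated by a geometric series of ratio $O(\ln R/R)$ at all times (Theorem~\ref{th:conv}). We then evaluate its leading term (Theorem~\ref{th:fermi}). For identical two-level atoms with gap $\omega$, and with $\tau=T-R$, the result is
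\begin{equation}
\label{eq:intro}
\sigma(T)\ =\ \Theta(\tau)\,\frac{(\Gamma\tau)^2\,e^{-\Gamma\tau}}{4\,\omega^2R^2}\:+\:O\bigg(\frac{\lambda^2\ln^2\lambda}{R^2}\bigg)\:+\:O\bigg(\frac{\ln^4R}{R^4}\bigg)\;,
\end{equation}
with no restriction on $T$ or on $\Gamma R$. The first term is the classic one~\cite{Fermi,MK}. What is new, to our knowledge, is the convergent series and the proof that this term describes the full theory, counter-rotating terms included.

We borrow three devices from De Roeck and Kupiainen: the division of time into blocks of length $O(\lambda^{-2})$, the extraction of a rank-one map from each block, and the use of trace preservation to remove terms. We apply them to each atom separately, in the basis of retarded and Hadamard propagators. Causality then replaces the usual cluster expansion by a single tree that grows backwards from the measurement.

\section{Sources and detectors}
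\label{sec:SD}

We use the model of Refs.~\cite{DFM16,DFM17}, with a massless field in $3+1$ dimensions and atoms of finite size. Each static atom $X\in\{S,D\}$ has finitely many non-degenerate levels, the lowest being $\ket{g}$. In the interaction picture, $H_{\rm int}(t)=M^S_t\phi^S_t+M^D_t\phi^D_t$, where
\begin{equation}
M^X_t\ =\ \sum_{m\,\neq\,n}\mu^X_{mn}\,e^{i\omega^X_{mn}t}\ket{m}\!\bra{n}\;,\qquad
\phi^X_t\ =\ \int\!\ud^3\mathbf{x}\;f(\mathbf{x}-\mathbf{x}^X)\,\phi(\mathbf{x},t)\;.
\end{equation}
The profile $f$ is smooth, real and spherically symmetric, and it is supported in a ball whose diameter is our unit of length. We write $u(k)$ for the square of its Fourier transform and take $R=|\mathbf{x}^D-\mathbf{x}^S|\geq2$. The matrices $\mu^X$ are $\lambda$ times fixed Hermitian matrices of norm at most one. We assume that every excited level can decay: for each $n\neq g$, there is a lower level $m$ with $\mu^X_{mn}u(\omega^X_{nm})\neq0$.

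Throughout, $C$ and $c$ denote positive constants that may change from line to line. They depend on the atoms and on $f$, but never on $\lambda$, $R$, $T$ or the order of an expansion. We take $0<\lambda\leq\lambda_0$, with $\lambda_0$ a small constant of the same kind, and set $L\equiv\ln(1/\lambda)$. Maps on atomic matrices carry the norm induced by the trace norm.

The Wightman function of two atoms a distance $r\in\{0,R\}$ apart is
\begin{equation}
W_{XY}(t)\ \equiv\ \braket{0|\phi^X_t\phi^Y_0|0}\ =\ \frac{1}{4\pi^2}\int_0^\infty\!\ud k\;k\,u(k)\,\frac{\sin kr}{kr}\,e^{-ikt}\;.
\end{equation}
We define
\begin{equation}
b(x)\ \equiv\ \frac{1}{\pi}\int_0^\infty\!\ud k\;u(k)\cos kx\;,\qquad
h(x)\ \equiv\ \frac{1}{\pi}\int_0^\infty\!\ud k\;u(k)\sin kx\;.
\end{equation}
The even function $b$ is the projection of $f*f$ onto a line, so it is smooth and supported in $[-1,1]$. The function $h$ is odd, and integration by parts gives $|h(x)|\leq C/(1+|x|)$ and $|h'(x)|\leq C/(1+x^2)$. The retarded propagator $\Delta^{({\rm R})}=2\Theta(t)\,\mathrm{Im}\,W$ and the Hadamard propagator $\Delta^{({\rm H})}=2\,\mathrm{Re}\,W$ are then
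\begin{subequations}
\label{eq:props}
\begin{align}
\DR{XX}(t)\ &=\ \frac{\Theta(t)\,b'(t)}{2\pi}\;,& \Had{XX}(t)\ &=\ \frac{h'(t)}{2\pi}\;,\\
\DR{DS}(t)\ &=\ -\,\frac{b(t-R)}{4\pi R}\;,& \Had{DS}(t)\ &=\ \frac{h(R+t)+h(R-t)}{4\pi R}\;,
\end{align}
\end{subequations}
and they are symmetric in the labels $S$ and $D$. Both retarded propagators have compact support, which is Huygens' principle. Using the bound on $h$ for $|t|\leq2R$ and that on $h'$ for $|t|>2R$, we also have
\begin{equation}
\label{eq:L1}
\int\!\ud t\;\big|\DR{DS}(t)\big|\ \leq\ \frac{C}{R}\;,\qquad \int\!\ud t\;\big|\Had{DS}(t)\big|\ \leq\ \frac{C\ln R}{R}\;.
\end{equation}

The initial state is $\rho_0=\rho^S\otimes\rho^D\otimes\ket{0}\!\bra{0}$, with arbitrary atomic density matrices. The effect operator is $E=\mathbb{I}^S\otimes E^D\otimes\mathbb{I}^\phi$, with $0\leq E^D\leq1$. The probability of the outcome at time $T$ is~\cite{DFM16}
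\begin{equation}
\label{eq:nested}
\mathbb{P}\ =\ \sum_{j\,=\,0}^\infty\,\int_{T>t_1>\dots>t_j>0}\mathrm{Tr}\,(\mathcal{F}_j\,\rho_0)\;,\qquad \mathcal{F}_0\ =\ E\;,\qquad \mathcal{F}_j\ =\ \tfrac{1}{i}\big[\mathcal{F}_{j-1},\:H_{\rm int}(t_j)\big]\;.
\end{equation}
The sensitivity $\sigma$ is the difference between the values of $\mathbb{P}$ for two preparations of the source. It is obtained on replacing $\rho^S$ by a traceless matrix $\delta\rho$ of trace norm at most $2$.

We move the commutators onto the state and introduce two types of vertex on each atom,
\begin{equation}
\cC^X_t\rho\ \equiv\ \tfrac{1}{i}\big[M^X_t,\:\rho\big]\;,\qquad \cA^X_t\rho\ \equiv\ \tfrac{1}{2}\big\{M^X_t,\:\rho\big\}\;.
\end{equation}
The commutator with $M\phi$ is the sum of two terms: $\cC$ times half the anti-commutator with $\phi$, and $\cA$ times $1/i$ times the commutator with $\phi$. When we trace over the field, Wick's theorem pairs the vertices into \emph{lines}. Since the trace of a commutator vanishes, a line with ends at times $t>s$ has one of the two forms
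\begin{equation}
\label{eq:lines}
\tfrac{1}{2}\Had{XY}(t-s)\;\cC^X_t\,\cC^Y_s\qquad\text{or}\qquad \DR{XY}(t-s)\;\cC^X_t\,\cA^Y_s\;.
\end{equation}
A diagram is an unordered set of lines with ends in $[0,T]$. To evaluate it, we apply the vertices on each atom to its initial state in time order, and we take the trace on $S$ and the trace against $E^D$ on $D$. These are the rules of Ref.~\cite{DFM16}, in the form of an influence functional~\cite{FV}.

For fixed $T$, all of these steps are legitimate (cf.~Ref.~\cite{LL}). The Dyson series converges in norm, because $j$ smeared fields acting on the vacuum give a vector of norm at most $C^j\sqrt{j!}$. The moduli of all diagrams sum to at most $\exp(C\lambda^2T)$, because the propagators are integrable. We may therefore regroup diagrams freely. Our task is to remove the exponential growth of this bound.

We call a line a \emph{self-line} if $X=Y$ and an \emph{exchange line} otherwise, and we write
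\begin{equation}
\label{eq:series}
\mathbb{P}\ =\ \sum_{n\,=\,0}^\infty\mathbb{P}_n\;,\qquad \sigma\ =\ \sum_{n\,=\,0}^\infty\sigma_n\;,
\end{equation}
where the $n$-th term contains all diagrams with exactly $n$ exchange lines and any number of self-lines.

The source is traced out, so its latest vertex must be of type $\cA$. By Eq.~\eqref{eq:lines}, that vertex is the earlier end of a retarded line, which must end on the detector. This is the manifest causality of Refs.~\cite{DFM16,DFM17}. It implies that $\mathbb{P}_0$ is independent of $\rho^S$, so that $\sigma_0=0$, and that all vertices on $S$ lie in $[0,\tau+1]$, where $\tau\equiv T-R$. From now on, we restrict the source end of every exchange line to this interval. Writing $x_+=\max\{x,0\}$, we define
\begin{equation}
\theta\ \equiv\ \min\big\{1,\ \lambda^2(\tau+1)_+\big\}\;.
\end{equation}
If $\theta=0$, all terms with $n\geq1$ vanish, so we assume $\tau>-1$ in the derivations below.

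\section{Relaxation of a single atom}
\label{sec:atom}

We first sum the self-lines within one time interval $I$, suppressing the label of the atom. Given a list $V$ of $|V|$ vertices at specified times in $I$, let $\Phi_I[V]$ be the time-ordered product of those vertices, summed over all sets of self-lines with both ends in $I$. This map has two exact properties:
\begin{itemize}
\item[(i)] $\|\Phi_I[V]\|\leq(2\lambda)^{|V|}$. Indeed, $\Phi_I[V]$ attaches a field in its vacuum, evolves the atom and field unitarily between the vertices $V$, and traces the field out.
\item[(ii)] $\mathrm{Tr}\,\Phi_I[\emptyset]\rho=\mathrm{Tr}\,\rho$, and $\mathrm{Tr}\,\Phi_I[V]\rho=0$ if the latest vertex of $V$ is of type $\cC$. Indeed, the later end of every self-line is of type $\cC$, and the trace annihilates $\cC$.
\end{itemize}
Property (ii) is a form of the largest time equation~\cite{Veltman}.

The two self-lines in Eq.~\eqref{eq:lines} add up to
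\begin{equation}
K(t,s)\rho\ =\ -\,\big[M_t,\:W(t-s)\,M_s\rho-W(t-s)^*\rho M_s\big]\;.
\end{equation}
We decompose $M_t=\sum_\nu e^{-i\nu t}M_{(\nu)}$ into Bohr frequencies and set $\zeta(\nu)=\int_0^\infty\ud t\,W(t)e^{i\nu t}$. Then
\begin{equation}
\label{eq:gen}
\int_s^\infty\!\ud t\;K(t,s)\ =\ \cG\:+\sum_{\Omega\,\neq\,0}e^{i\Omega s}\cG_\Omega\;,\qquad
\cG\rho\ =\ \sum_\nu\Big(\zeta(\nu)\big[M_{(\nu)}\rho,\,M_{(\nu)}^\dag\big]+\zeta(\nu)^*\big[M_{(\nu)},\,\rho M_{(\nu)}^\dag\big]\Big)\;.
\end{equation}
The sum over $\Omega$ is finite, and $\cG$ and the $\cG_\Omega$ are $\lambda^2$ times fixed maps. The generator $\cG$ has Lindblad form, with a diagonal Hamiltonian and rates $2\,\mathrm{Re}\,\zeta(\nu)=\Theta(\nu)\,\nu u(\nu)/2\pi$.

Since the levels are non-degenerate, each $M_{(\nu)}^\dag M_{(\nu)}$ is diagonal. Since every excited level can decay, $e^{t\cG}$ reduces the mean excitation energy at a rate of at least $c\lambda^2$ times that energy. A state with excited population $p$ is within $2\sqrt{p}$ of the ground state in trace norm. Hence
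\begin{equation}
\big\|e^{t\cG}-\Pi\big\|\ \leq\ Ce^{-c\lambda^2t}\;,\qquad \Pi\rho\ \equiv\ \ket{g}\!\bra{g}\,\mathrm{Tr}\,\rho\;.
\end{equation}
We now fix $\varepsilon\equiv1/50$ and a time $\ell\equiv\kappa/\lambda^2\geq1$. The constant $\kappa$ is chosen so that $\|e^{\ell\cG}-\Pi\|\leq\varepsilon/2$ for both atoms.

Let $\Phi^0_I[V]$ be the map obtained by evolving with $e^{t\cG}$ between the vertices $V$. It also has properties (i) and (ii). We claim that
\begin{equation}
\label{eq:markov}
\big\|\Phi_I[V]-\Phi^0_I[V]\big\|\ \leq\ C\lambda^{|V|}\,\lambda^2L\qquad\text{for }|I|\leq\ell\text{ and }|V|\leq2\;.
\end{equation}
This is a quantitative form of the weak-coupling limit~\cite{Davies,Dumcke}, and it can be derived as follows.

A self-line of duration $v$ has modulus at most $k(v)=C\lambda^2/(1+v^2)$, including its two vertices. Thus $\int_0^\infty k\leq C\lambda^2$ and $\int_0^\ell v\,k(v)\,\ud v\leq C\lambda^2L$, and an unconstrained sum over self-lines in $I$ costs a factor of at most $\exp(\ell\int k)\leq C$. A line that straddles a given vertex of $V$ has integrated modulus at most $C\lambda^2L$. So does a pair of lines that overlap in time, for which the bound is $\ell\int k\times\int_0^\ell vk(v)\,\ud v$. We may therefore discard all diagrams with either feature, within the error in Eq.~\eqref{eq:markov}.

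On each sub-interval between the vertices $V$, starting at $t_0$ say, there remains a sum over chains of disjoint lines. It satisfies
\begin{equation}
Y(t)\ =\ 1\:+\int_{t_0}^t\!\ud s\int_s^t\!\ud t'\;K(t',s)\,Y(s)\;,\qquad \|Y\|\ \leq\ C\;,\qquad \|\dot Y\|\ \leq\ C\lambda^2\;.
\end{equation}
Extending the $t'$ integral to infinity changes the right-hand side by $O(\lambda^2L)$. We then use Eq.~\eqref{eq:gen} and integrate the oscillating terms by parts, which shows that they are $O(\lambda^2)$. This leaves $Y(t)=1+\int_{t_0}^t\cG\,Y+O(\lambda^2L)$. Gr\"onwall's inequality gives $Y(t)=e^{(t-t_0)\cG}+O(\lambda^2L)$, and Eq.~\eqref{eq:markov} follows.

In particular, for small enough $\lambda_0$,
\begin{equation}
\label{eq:split}
\Phi_I[\emptyset]\ =\ \Pi\:+\:N_I\;,\qquad \mathrm{Tr}\,N_I\rho\ =\ 0\;,\qquad \|N_I\|\ \leq\ \varepsilon\quad\text{if }|I|=\ell\;.
\end{equation}
An undisturbed atom thus forgets its state over a time $\ell$, up to a small traceless remainder.

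\section{Causality and convergence}
\label{sec:conv}

We cut each world line into \emph{cells} of length $\ell$, starting from $t=0$, so that only the last cell on each atom can be shorter. The last cell of the detector is the \emph{root}. A line is \emph{external} if its ends lie in different cells, and its ends are external vertices. All exchange lines are external.

For a given set $\Lambda$ of external lines, the sum over the other lines factorises into one map $\Phi_I[V]$ for each cell. In every cell that has no external vertex, apart from the root, we use Eq.~\eqref{eq:split} and select either $\Pi$ or $N_I$. The cells that do not carry $\Pi$ are called \emph{active}, and they form a set $B$ of size $|B|$. A term of the expansion is now specified by the pair $(B,\Lambda)$.

Most of these terms vanish. Consider a maximal run of consecutive active cells on one atom that does not contain the root. Its latest cell is followed by $\Pi$ or by the final trace over the source, and so in either case by a trace. By Eq.~\eqref{eq:split}, that cell cannot carry $N_I$. By property (ii), its latest external vertex must be of type $\cA$. This vertex is the earlier end of a retarded line, whose later end must lie in another run. The latest external vertex of the new run is later still, so on repeating the argument we must arrive at the run that contains the root.

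Call $(B,\Lambda)$ \emph{admissible} if all lines of $\Lambda$ have their ends in $B$, and if every cell of $B$ can be reached from the root, within $B$, by steps of two kinds:
\begin{itemize}
\item[(a)] from a cell to the one immediately before it on the same atom;
\item[(b)] from the later to the earlier end of a retarded line of $\Lambda$.
\end{itemize}
We have just shown that only admissible pairs contribute. Notice that Hadamard lines play no part in this condition.

Next, we bound the value of a non-vanishing term. The last cell of the source cannot carry $N_I$, so every $N_I$ that occurs has norm at most $\varepsilon$. There are at least $|B|-1-2|\Lambda|$ of them. With property (i), the modulus of a term of $\sigma$ is therefore at most
\begin{equation}
\label{eq:major}
\frac{2}{\varepsilon}\;\varepsilon^{|B|}\prod_{l\,\in\,\Lambda}w_l\;,\qquad w_l\ \equiv\ \frac{4\lambda^2}{\varepsilon^2}\,|\Delta_l|\;,
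\end{equation}
where $\Delta_l$ is the propagator factor of line $l$ in Eq.~\eqref{eq:lines}. For $\mathbb{P}$, the bound is half as large.

Let $\eta$ denote the largest value, over all cells, of the integral of $w_l$ over the external lines of a given class whose later end lies in that cell. For self-lines, exchange lines and retarded exchange lines, respectively,
\begin{equation}
\label{eq:eta}
\eta_{\rm self}\ \leq\ C\lambda^2L\;,\qquad \eta_{\rm ex}\ \leq\ C\theta\,\frac{\ln R}{R}\;,\qquad \eta_{\rm ret}\ \leq\ \frac{C\theta}{R}\;.
\end{equation}
The first bound holds because an external self-line must straddle the start of the cell, and $\int_0^\ell\ud v\int_0^\infty\ud v'\,k(v+v')\leq C\lambda^2L$. The other two follow from Eq.~\eqref{eq:L1}, since one end of the line ranges over an interval of length at most $\min\{\ell,\tau+1\}$.

Now multiply each $w_l$ by a factor $x_l\geq0$, chosen so that the total weight of the lines with their later end in any one cell is at most $1$. We claim that
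\begin{equation}
\label{eq:tree}
\sum_B\ \int_{(B,\Lambda)\ {\rm admissible}}\!\ud\Lambda\ \;(e\,\varepsilon)^{|B|}\prod_{l\,\in\,\Lambda}x_lw_l\ \leq\ 1\;,
\end{equation}
where $\int\ud\Lambda$ sums and integrates over unordered sets of external lines.

To see this, note that every admissible pair contains a tree that spans $B$ and is built from steps (a) and (b) directed away from the root. We obtain an upper bound by summing over such trees and, independently, over all further lines with their later end in $B$. The further lines exponentiate and give at most $e^{|B|}$. This leaves a sum over trees, with a factor $e^2\varepsilon$ for each cell and $x_lw_l$ for each step (b).

We enlarge this sum by allowing the cells of a tree to coincide. Let $y_d$ be its largest value, over all starting cells, when the tree has at most $d$ generations. A cell has at most one descendant through step (a) and any number through step (b), so
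\begin{equation}
y_0\ =\ 0\;,\qquad y_{d+1}\ \leq\ e^2\varepsilon\,(1+y_d)\,e^{y_d}\;.
\end{equation}
Since $2e^3\varepsilon<1$, induction gives $y_d\leq1$ for all $d$, which proves Eq.~\eqref{eq:tree}. In the language of Ref.~\cite{FFG}, the ancestors of the measurement are dominated by a subcritical branching process. The length of the world lines has dropped out.

For the sensitivity, the tree must reach all the way back to the preparation. Since $\Pi\,\delta\rho=0$, the first cell of the source is active, and there is a self-avoiding path of steps from the root to it. By Eq.~\eqref{eq:props}, each step lowers the starting time of the cell by at most $\ell+1$, plus a further $R$ if it uses an exchange line. The number of exchange steps is odd, because the path runs from $D$ to $S$. In a term of $\sigma_n$, it is therefore at most $j_n$, the largest odd integer not exceeding $n$. It follows that
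\begin{equation}
\label{eq:length}
|B|\ \geq\ \frac{(T-j_nR)_+}{2\ell}\;.
\end{equation}

Finally, choose the constant $C_1$ so that $\xi\equiv C_1\theta\ln R/R\geq2\eta_{\rm ex}$, and $\lambda_0$ so that $\eta_{\rm self}\leq1/2$. We apply Eq.~\eqref{eq:tree} with $x_l=1$ on self-lines and $x_l=1/\xi$ on exchange lines. Together with Eqs.~\eqref{eq:major} and~\eqref{eq:length}, this gives our first result.

\begin{theorem}
\label{th:conv}
For the model of Sec.~\ref{sec:SD}, there are constants $\lambda_0,C_1,c>0$ such that, for all $0<\lambda\leq\lambda_0$, $R\geq2$, $T\geq0$ and $n\geq1$,
\begin{equation}
\label{eq:main1}
|\mathbb{P}_n|\ \leq\ 50\,\xi^n\;,\qquad |\sigma_n|\ \leq\ 100\,\xi^n\,e^{-c\lambda^2(T-j_nR)_+}\;,\qquad \xi\ =\ C_1\theta\,\frac{\ln R}{R}\;.
\end{equation}
In particular, there is an $R_0$, independent of $\lambda$, such that $\xi\leq1/4$ for $R\geq R_0$. The series in Eq.~\eqref{eq:series} then converge geometrically and uniformly in $T$, and every $\sigma_n$ vanishes for $T\leq R-1$.
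\end{theorem}

The time $R-1$ is the light travel time between the surfaces of the atoms. Any truncation of the series is thus exactly causal and has an error that is bounded for all times. The exponent in Eq.~\eqref{eq:main1} allows for echoes at $T\approx3R,\,5R,\,\dots$, which are suppressed by further powers of $\xi$.

We remark that the detector forgets the source exponentially fast. With $\gamma=\min\{c\lambda^2,1/R\}$ and $R\geq R_0$, Eq.~\eqref{eq:main1} gives
\begin{equation}
\label{eq:forget}
|\sigma(T)|\ \leq\ 100\sum_{n\,\geq\,1}4^{-n}e^{-\gamma(T-nR)}\ \leq\ Ce^{-\gamma T}\;.
\end{equation}
By contrast, the survival amplitude of a state cannot decay exponentially when the energy is bounded below~\cite{Khalfin}. Here the power-law tails belong to the Hadamard lines, and these cannot connect the preparation to the measurement. A similar contrast between relaxation and equilibrium correlations is familiar in Ohmic two-state systems~\cite{Weiss}.

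\section{Implications for the Fermi problem}
\label{sec:fermi}

We now take two-level atoms, with gaps $\omega_X$ and monopole moments $\mu_X>0$. Following Fermi, we set $\rho^D=\ket{g}\!\bra{g}$ and $E^D=\ket{e}\!\bra{e}$, and we compare an excited with an unexcited source: $\delta\rho=\ket{e}\!\bra{e}-\ket{g}\!\bra{g}$. All of these matrices are diagonal and $M^X$ is off-diagonal, so each atom carries an even number of vertices. Hence $\sigma_n=0$ for odd $n$, and Theorem~\ref{th:conv} gives
\begin{equation}
\label{eq:step0}
|\sigma-\sigma_2|\ \leq\ C\xi^4\qquad\text{for }R\geq R_0\;.
\end{equation}

Let $\sigma_2^0$ be obtained from $\sigma_2$ by dropping all self-lines and evolving each atom with $e^{t\cG}$ between its two vertices and at either end. It has the same expansion in cells, with $\Phi^0$ in place of $\Phi$ and no external self-lines. The same terms vanish, and the rest obey Eq.~\eqref{eq:major}. There are therefore two kinds of contribution to $\sigma_2-\sigma_2^0$:
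\begin{itemize}
\item[(i)] Terms with an external self-line. By Eq.~\eqref{eq:eta}, we may take $x_l=c/(\lambda^2L)\geq1$ on self-lines, so these terms gain a factor $C\lambda^2L$.
\item[(ii)] Differences between terms without one. Replacing $\Phi$ by $\Phi^0$ one active cell at a time and using Eq.~\eqref{eq:markov}, we gain a factor $C|B|\lambda^2L$ relative to Eq.~\eqref{eq:major}.
\end{itemize}

At least one of the two exchange lines is retarded. Taking $x_l=cR/\theta$ on such lines, we gain $C\theta/R$ for each. If the other is a Hadamard line, we integrate it out at fixed $B$, which leaves an admissible pair. Its source end ranges over a set of measure at most $|B|\min\{\ell,\tau+1\}$. Its detector end ranges over a set of measure at most $|B|\ell$, on which $|\Had{DS}|$ integrates to at most $C\ln(2+|B|\ell)/R$. This line therefore contributes at most $C\theta L|B|^2/R$.

We now use Eq.~\eqref{eq:tree}, with $x_l=0$ on Hadamard exchange lines. One factor $e^{|B|/2}$ absorbs the powers of $|B|$, and the other is combined with Eq.~\eqref{eq:length}. The result is
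\begin{equation}
\label{eq:step1}
\big|\sigma_2-\sigma_2^0\big|\ \leq\ C\lambda^2L^2\,\frac{\theta^2}{R^2}\,e^{-c\lambda^2\tau}\;.
\end{equation}

It remains to evaluate $\sigma_2^0$. For two levels, Eq.~\eqref{eq:gen} describes spontaneous decay, with width and shifted gap
\begin{equation}
\label{eq:width}
\Gamma_X\ =\ \frac{\mu_X^2\,\omega_X\,u(\omega_X)}{2\pi}\;,\qquad \tilde\omega_X\ =\ \omega_X\:+\:\mu_X^2\int_0^\infty\!\ud t\;\Had{XX}(t)\sin\omega_Xt\;.
\end{equation}
Explicitly, $e^{t\cG}$ fixes $\ket{g}\!\bra{g}$, multiplies $\delta\rho$ by $e^{-\Gamma_Xt}$, and multiplies $\ket{e}\!\bra{g}$ by $e^{-(z_X-i\omega_X)t}$, where $z_X\equiv i\tilde\omega_X+\Gamma_X/2$.

Let the source vertices be at $s_1>s_2$. The later one is of type $\cA$. The earlier one is of type $\cC$, because $\{M^S,\delta\rho\}=0$. The source trace is then
\begin{equation}
G(s_1,s_2)\ =\ 4\mu_S^2\,e^{-\Gamma_S(s_1+s_2)/2}\sin\big[\tilde\omega_S(s_1-s_2)\big]\;.
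\end{equation}
Let $t$ and $t'$ be the detector ends of the lines from $s_1$ and $s_2$. The detector is excited only if one $M^D$ multiplies $\ket{g}\!\bra{g}$ from the left and the other from the right. With $a(t)\equiv e^{-z_D(T-t)}$, the detector trace is $2\mu_D^2\,\mathrm{Re}[a(t)a(t')^*]$ for the vertices $\cC_t\cC_{t'}$ and $\mu_D^2\,\mathrm{Im}[a(t)a(t')^*]$ for $\cC_t\cA_{t'}$. Inserting the propagators from Eq.~\eqref{eq:lines}, we find
\begin{subequations}
\label{eq:s20}
\begin{gather}
\sigma_2^0\ =\ \mu_D^2\int_{0<s_2<s_1<\tau+1}G(s_1,s_2)\,\mathrm{Re}\big[\alpha(s_1)\beta(s_2)^*\big]\;,\\
\alpha(s)\ \equiv\ \int_0^T\!\ud t\;\DR{DS}(t-s)\,a(t)\;,\qquad
\beta(s)\ \equiv\ \int_0^T\!\ud t\;\Big[\Had{DS}(t-s)+i\DR{DS}(s-t)\Big]a(t)\;.
\end{gather}
\end{subequations}
Without the widths and shifts, this is the fourth-order sensitivity of Refs.~\cite{DFM16,DFM17} for two-level atoms.

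For $\chi\in\{b,h\}$, define $Q_\chi(y)\equiv\int_0^T\ud t\,\chi(t-y)a(t)$. By Eq.~\eqref{eq:props},
\begin{equation}
\label{eq:ab}
4\pi R\,\alpha(s)\ =\ -\,Q_b(s+R)\;,\qquad 4\pi R\,\beta(s)\ =\ -\,Q_h(s+R)\:+\:Q_h(s-R)\:-\:iQ_b(s-R)\;.
\end{equation}
The Fourier transforms $\hat\chi=\int\ud x\,\chi(x)e^{i\omega_Dx}$ are $\hat b=u_D$ and $\hat h=iu_D$, where $u_D\equiv u(\omega_D)$. An integration by parts in the tails shows that
\begin{equation}
\int_{-\infty}^x\!\ud x'\;\chi(x')\,e^{i\omega_Dx'}\ =\ \hat\chi\,\Theta(x)\:+\:O\bigg(\frac{1}{1+|x|}\bigg)\;.
\end{equation}
We use this primitive to integrate $Q_\chi$ by parts. The derivative of $e^{-i\omega_Dt}a(t)$ is bounded by $C\lambda^2|a(t)|$. Splitting the range at $|t-y|=\lambda^{-2}$ gives $\int_0^T\ud t\,|a(t)|/(1+|t-y|)\leq CL$. Hence
\begin{equation}
\label{eq:Q}
Q_\chi(y)\ =\ \hat\chi\,a(y)\,\Theta(y)\Theta(T-y)\:+\:O\bigg(\lambda^2L+\frac{1}{1+|y|}+\frac{1}{1+|T-y|}\bigg)\;.
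\end{equation}
Since $\hat h=i\hat b$, the leading parts of the last two terms of $\beta$ cancel. In other words, the advanced part of the Hadamard line cancels the retarded line from detector to source. The leading parts of $\alpha$ and $\beta$ are thus $\alpha_0$ and $i\alpha_0$, where
\begin{equation}
\alpha_0(s)\ \equiv\ -\,\frac{u_D}{4\pi R}\,\Theta(\tau-s)\,e^{-z_D(\tau-s)}\;.
\end{equation}

To bound the errors, let $\Gamma_0\equiv\min\{\Gamma_S,\Gamma_D\}\geq c\lambda^2$. The compact support of $b$ and the relation $z_D=i\omega_D+O(\lambda^2)$ give the first estimate below, for $0\leq s\leq\tau+1$. The other two follow from Eqs.~\eqref{eq:ab} and~\eqref{eq:Q}:
\begin{subequations}
\begin{gather}
|\alpha-\alpha_0|\ \leq\ \frac{C}{R}\Big[\lambda^2+\Theta(1-|s-\tau|)\Big]e^{-\Gamma_0(\tau-s)/2}\;,\\
|\beta|\ \leq\ \frac{C}{R}\;,\qquad \int_0^\infty\!\ud s\;e^{-\Gamma_0s/2}\,|\beta-i\alpha_0|\ \leq\ \frac{CL}{R}\;.
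\end{gather}
\end{subequations}
In Eq.~\eqref{eq:s20}, we write $\alpha\beta^*=\alpha_0(i\alpha_0)^*+(\alpha-\alpha_0)\beta^*+\alpha_0(\beta-i\alpha_0)^*$. The exponential in $G$ combines with that in $\alpha_0$ or $\alpha-\alpha_0$ to give at most $Ce^{-\Gamma_0\tau/2}e^{-\Gamma_0s_2/2}$. The last two terms therefore contribute at most
\begin{equation}
\label{eq:step2}
\frac{C\lambda^4(\tau+1)L}{R^2}\,e^{-\Gamma_0\tau/2}\ \leq\ C\lambda^2L\,\frac{\theta}{R^2}\,e^{-c\lambda^2\tau}\;.
\end{equation}

The first term vanishes for $\tau<0$. For $\tau>0$, its integrand is proportional to $\sin[\tilde\omega_S(s_1-s_2)]\sin[\tilde\omega_D(s_1-s_2)]$ and is symmetric in $s_1$ and $s_2$. Writing the product of sines as a difference of cosines and extending the integral to the square $[0,\tau]^2$, we obtain
\begin{equation}
\bigg(\frac{\mu_S\mu_Du_D}{4\pi R}\bigg)^{\!2}\Big(|J(z_S)|^2-|J(z_S^*)|^2\Big)\;,\qquad J(z)\ \equiv\ \int_0^\tau\!\ud s\;e^{-z_D(\tau-s)-zs}\ =\ \frac{e^{-z\tau}-e^{-z_D\tau}}{z_D-z}\;.
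\end{equation}
The counter-rotating term obeys $|J(z_S^*)|\leq Ce^{-\Gamma_0\tau/2}$, because $|z_D-z_S^*|\geq\tilde\omega_S+\tilde\omega_D\geq c$. It can be absorbed into Eq.~\eqref{eq:step2}. Combining Eqs.~\eqref{eq:step0}, \eqref{eq:step1} and~\eqref{eq:step2}, we arrive at our second result.

\begin{theorem}
\label{th:fermi}
For two-level atoms, with widths and shifted gaps given by Eq.~\eqref{eq:width}, let
\begin{equation}
\sigma_{\rm F}(\tau)\ \equiv\ \Theta(\tau)\bigg(\frac{\mu_S\mu_D\,u(\omega_D)}{4\pi R}\bigg)^{\!2}\,\bigg|\frac{e^{-z_S\tau}-e^{-z_D\tau}}{z_D-z_S}\bigg|^2\;,
\end{equation}
understood as a limit if $z_S=z_D$. For all $0<\lambda\leq\lambda_0$, $R\geq R_0$ and $T\geq0$,
\begin{equation}
\label{eq:main2}
\big|\sigma(T)-\sigma_{\rm F}(\tau)\big|\ \leq\ C\,\theta\,\frac{\lambda^2\ln^2\lambda}{R^2}\,e^{-c\lambda^2\tau}\:+\:C\,\theta^4\,\frac{\ln^4R}{R^4}\;,\qquad \tau\ =\ T-R\;.
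\end{equation}
\end{theorem}

For identical atoms, $\mu^2u(\omega)/4\pi=\Gamma/2\omega$, and we recover Eq.~\eqref{eq:intro}. For $1\leq\tau\leq C/\Gamma$, the \emph{relative} error is then
\begin{equation}
O\bigg(\frac{\ln^2\lambda}{\tau}+\frac{\ln^4R}{R^2}\bigg)\;.
\end{equation}
The formula is thus accurate from shortly after the arrival of the light front, through the peak at $\tau=2/\Gamma$ and into the decay. No relation between $R$ and $\lambda$ is needed. When $R\sim1/\Gamma$, for example, the entire signal is of order $\lambda^4$, and Eq.~\eqref{eq:main2} determines it with an error of order $\lambda^6\ln^2\lambda$.

\section{Concluding remarks}

We have shown that the probability-level expansion of the Fermi problem can be arranged as a series that is causal term by term and converges uniformly in time. The rule that forbids faster-than-light signalling also produces the convergence, since it forces every departure from the ground state to be linked to the measurement by retarded propagators. Unobserved emissions are never summed explicitly, and the bounds hold as $T\to\infty$ without an infra-red regulator. Fermi's formula, which fails as an exact statement about an exclusive probability, is the correct leading behaviour of the inclusive sensitivity.

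Our results require weak coupling, a separation $R\geq R_0$ and a field that starts in its vacuum. We have not evaluated the constants, and they are not uniform in the point-like limit, where the level shift diverges. We have also considered only measurements that are fully inclusive over the field. The semi-inclusive effect operators of Ref.~\cite{DFM17} spoil the trace rule on which our tree is based, and it remains open whether their expansion can be controlled in a similar way.

\end{document}
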